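\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage{hyperref}

\sectionfont{\centering}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\V{\mathcal{V}}
\def\X{\mathfrak{X}}
\def\OO{\mathcal{O}}
\def\M{\mathcal{M}}
\def\Nn{\mathcal{N}}
\def\F{\mathcal{F}}
\def\Ab{\overline{A}}
\def\Lb{\overline{L}}
\DeclareRobustCommand{\Dq}[1]{\widehat{\mathcal{D}}^{(0)}_{\X,#1,\Q}}
\DeclareRobustCommand{\Di}{\mathcal{D}_{\X,\infty}}

\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
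\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Characteristic cycles of coadmissible $\mathcal{D}$-modules\\ by change of congruence level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\X$ be a smooth formal curve in mixed characteristic.
Hallopeau defined the characteristic variety of a coadmissible $\Di$-module by microlocalization.
He showed that it has dimension at most one exactly when the module is generically an integrable connection, and that the module then has a characteristic cycle and finite length.
We give a short proof of this theorem and of Bernstein's inequality, for the same characteristic variety.
It rests on one fact: if lowering the congruence level of a coherent module preserves its finite generic rank, then it preserves its whole characteristic cycle.
No structure theory of the microlocal rings is needed.
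\end{abstract}

\tableofcontents

\section{Introduction}

Let $\X$ be a connected, quasi-compact, smooth formal curve over a complete discrete valuation ring $\V$ of mixed characteristic, with uniformizer $\varpi$.
Each congruence level $k$ gives a sheaf of differential operators $\Dq{k}$, constructed by Huyghe--Schmidt--Strauch \cite{HSS}.
Over an affine open subset $U$ with an \'etale coordinate and its derivation $\partial$,
\[ \Dq{k}(U) = \Big\{ \sum_{n \geq 0} a_n \partial^n \ : \ a_n \in \OO_{\X,\Q}(U), \ |a_n| \, |\varpi|^{-kn} \to 0 \Big\}. \]
These algebras shrink as $k$ grows, and one sets $\Di = \varprojlim_k \Dq{k}$.
A coadmissible $\Di$-module is a limit $\M = \varprojlim_k \M_k$ of coherent $\Dq{k}$-modules, each obtained from the next by extension of scalars.
At a fixed level, characteristic cycles and finite length were studied by Garnier \cite{Ga} for $k=0$ and by Hallopeau \cite{H1} for all $k$, using division bases of ideals.
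Finite length can be lost in the limit: the weakly holonomic modules of Ardakov--Bode--Wadsley \cite{ABW} need not have it.
In \cite{H2}, Hallopeau defined a closed subset $\Car(\M)$ of $T^*\X$ by means of microlocalizations $\F_{k,r}$ of $\Dq{k}$, and proved finite length when $\dim \Car(\M) \leq 1$.
He then carried this result over to rigid analytic curves with a smooth model \cite{H3}.
In any dimension, Reichardt \cite{Re} has proved finite length for the coadmissible modules that come from holonomic modules over the operators of finite order.
Here we give a simpler proof of the main theorem of \cite{H2}.

\vspace{0.4cm}

The paper is organized as follows.
Section \ref{sec2} states the foundational results that we use.
In Section \ref{sec3} we attach to a coherent $\Dq{k}$-module $\Nn$ a generic rank $m_0(\Nn)$ and, when this rank is finite, a cycle $\CC(\Nn)$.
Both are read off from a reduction modulo $\varpi$.
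The difficulty is to compare different levels, because the transition maps degenerate modulo $\varpi$.
The following statement does this.

\begin{prop}\label{key}
Let $1 \leq k \leq l$, let $\Nn$ be a coherent $\Dq{l}$-module with $m_0(\Nn) < \infty$, and let $\Nn'$ be its extension of scalars to $\Dq{k}$.
Then $m_0(\Nn') \leq m_0(\Nn)$. If equality holds, then $\CC(\Nn') = \CC(\Nn)$.
\end{prop}

For the quotient by a single operator, this can be seen on the coefficients.
A module of generic rank zero is finite over the Tate algebra $K\langle \varpi^l \partial \rangle$, and its multiplicities are given by ranks, which base change preserves.
Choosing an operator of least order in an ideal reduces the general case to these two.

In Section \ref{sec4} we recall the definition of $\Car(\M)$ and compute it from the cycles $\CC(\M_k)$.
This gives Bernstein's inequality \cite[Theorem 1.2]{H2}.

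\begin{theorem}\label{bernstein}
For a non-zero coadmissible $\Di$-module $\M$, either $\Car(\M) = T^*\X$, or $\Car(\M)$ is non-empty and all its irreducible components have dimension one.
\end{theorem}

\begin{definition}
Following \cite{H2}, we call $\M$ sub-holonomic when $\dim \Car(\M) \leq 1$.
\end{definition}

The main theorem \cite[Theorem 1.4]{H2} is deduced in Section \ref{sec5}, in the following form.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item
A coadmissible $\Di$-module is sub-holonomic if and only if its restriction to some dense open subset of $\X$ is an integrable connection.
\item
A sub-holonomic module $\M$ has an effective characteristic cycle $\CC(\M)$ with support $\Car(\M)$, additive in short exact sequences.
The multiplicity of the zero section is the rank of the connection in (1), and $\CC(\M) = \CC(\M_k)$ as soon as $m_0(\M_k)$ equals this rank.
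\item
Sub-holonomic modules are weakly holonomic.
They form a Serre subcategory of the coadmissible modules, hence an abelian category.
In it, the length of $\M$ is finite and at most the sum of the multiplicities of $\CC(\M)$.
\end{enumerate}
\end{theorem}

The proof in \cite{H2} first shows that the rings $\F_{k,r}$ are noetherian, and flat over $\Dq{k}$ and over $\F_{k+1,r}$, and determines which operators they invert.
It then uses the division bases and the cyclicity theorem of \cite{H1}, and obtains the multiplicities as ranks of connections on annuli, which must be stabilized in both $k$ and $r$.
We need none of these steps, and we use no result of \cite{H1} or \cite{H2}.
The rings $\F_{k,r}$ appear only because they occur in the definition of $\Car(\M)$.
Part \ref{sec5.2} is not needed for the two theorems.
It compares our multiplicities with those of \cite{H2} and recovers the auxiliary result \cite[Theorem 1.1]{H2}.

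Several ideas come from earlier work.
Proposition \ref{key} is an analogue of the stability theorem of Abe--Marmora \cite[Theorem 1.5.1]{AM} for Berthelot's level $m$, whose proof is microlocal.
Reading a vertical multiplicity as a rank over the operators with constant coefficients is also their idea \cite[\S 1.3]{AM}, taken up in \cite{H2}.
Our point is that it is enough to do so for modules of generic rank zero, where $\partial$ need not be inverted.
The use of an operator of least order is classical for complex $\mathcal{D}$-modules in one variable \cite{Sa}.
Finite length is deduced from bounds uniform in $k$ in \cite[\S 4]{H1} and in \cite{Re}.
Finally, the equality of sets $\Car(\M) = \Car(\M_k)$ for $\M$ sub-holonomic and $k$ large is obtained at the end of \cite{H2}, as a consequence of the main theorem.

\section*{Notations}

\begin{itemize}
\item
$K$ is the fraction field of $\V$ and $\kappa$ its residue field, of characteristic $p$. We take $|\varpi| = p^{-1}$.
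For a $\V$-module $L$ we write $\Lb = L/\varpi L$.
The unit ball of a normed algebra $R$ is $R^\circ$.
\item
$X$ is the special fibre of $\X$ and $\kappa(X)$ its function field.
A closed point $x$ has residue field $\kappa(x)$, degree $\deg x = [\kappa(x):\kappa]$ and valuation $v_x$.
\item
We identify the topological spaces of $\X$ and $X$, and those of $T^*\X$ and $T^*X$.
The projection is $\pi : T^*X \to X$ and the zero section is $s : X \to T^*X$.
\item
A \emph{chart} is a non-empty affine open subset $U$ with an \'etale coordinate $t$; then $\partial = d/dt$.
We give the Dedekind domain $A = \OO_{\X,\Q}(U)$ the $\varpi$-adic norm with unit ball $A^\circ = \OO_\X(U)$, and put $\Ab = \OO_X(U)$.
\item
On a chart, $D_k = \Dq{k}(U)$ and $D_\infty = \Di(U)$. The sections of $\M$, $\M_k$, $\Nn$ over $U$ are written $M$, $M_k$, $N$.
\item
Congruence levels are at least $1$, which does not affect projective limits.
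Modules are left modules, and ``finite'' means finitely generated.
An \emph{integrable connection} is a coadmissible module that is locally free of finite rank over $\OO_{\X,\Q}$.
\end{itemize}

\section{Coherent and coadmissible modules}\label{sec2}

This section collects the standard facts used below. Fix a chart $U$.
The norm of $P = \sum a_n \partial^n \in D_k$ is $|P|_k = \max_n |a_n| p^{kn}$.
The unit ball $D_k^\circ$ is independent of the coordinate. It is the $\varpi$-adic completion of
\begin{equation}\label{pbw}
\bigoplus_{n \geq 0} A^\circ (\varpi^k \partial)^n = \bigoplus_{n \geq 0} (\varpi^k \partial)^n A^\circ .
\end{equation}
Since $[\varpi^k \partial, a] = \varpi^k \partial(a)$ and $k \geq 1$, its reduction is the commutative domain $\Ab[\xi]$, where $\xi$ is the class of $\varpi^k \partial$.
In particular $|\cdot|_k$ is multiplicative and $D_k$ is a domain.
We take the following from \cite[\S\S 2.2, 3.1]{HSS}, which builds on \cite[\S 3]{Be1} and \cite[\S 3]{ST}.

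\begin{itemize}
\item
The ring $D_k^\circ$ is left and right noetherian.
Taking sections over $U$ is an exact equivalence between coherent $\Dq{k}$-modules on $U$ and finite $D_k$-modules.
Restriction to a smaller chart $V$ is extension of scalars, and $D_k^\circ(V)$ is flat over $D_k^\circ(U)$.
\item
For $k \leq l$, the algebra $D_k$ is flat over its dense subalgebra $D_l$.
\item
Coadmissible modules form an abelian category, the functors $\M \mapsto \M_k$ are exact, and $M_k = D_k \otimes_{D_\infty} M$.
\end{itemize}

We also use the classical \emph{trace argument}: since $K$ has characteristic zero, a finite-dimensional $K$-vector space with two endomorphisms $t, \partial$ such that $[\partial,t] = 1$ is zero.

\begin{lemma}\label{adic}
Let $B \to R$ be a homomorphism of noetherian $\varpi$-adically complete $\V$-algebras, and let $L$ be a finite $R$-module.
\begin{enumerate}
\item
A finite subset of $L$ that generates $\Lb$ over $\overline{B}$ generates $L$ over $B$.
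\item
Let $B' \to R'$ be another such homomorphism, with compatible maps $B \to B'$ and $R \to R'$.
Assume that $B' \otimes_B R \to R'$ is bijective modulo every power of $\varpi$.
If $L$ is finite over $B$, then $B' \otimes_B L \simeq R' \otimes_R L$.
\item
Assume that $B$ is a commutative domain and $\varpi B$ a non-zero prime ideal.
If $L$ is finite over $B$ and has no $\varpi$-torsion, then $\rk_B L = \rk_{\overline{B}} \Lb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Finite modules over these rings are $\varpi$-adically separated and complete \cite[3.2.3]{Be1}.
So (1) follows by successive approximation.
In (2), the natural map is bijective modulo every power of $\varpi$, and both sides are separated and complete.
For (3), the localization of $L$ at $\varpi B$ is a free module over a discrete valuation ring.
\end{proof}

\section{Multiplicities of coherent $\Dq{k}$-modules}\label{sec3}

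Part \ref{sec3.1} defines the multiplicities and describes the modules for which the horizontal one, or all the vertical ones, vanish.
Results of this kind are proved in \cite{H1} with division bases; we derive what we need from the commutativity of $\Ab[\xi]$.
Part \ref{sec3.2} proves Proposition \ref{key}.

\subsection{A fixed congruence level}\label{sec3.1}

For a finite $\Ab[\xi]$-module $E$, put
\[ m_0(E) = \dim_{\kappa(X)} \big( \kappa(X) \otimes_{\Ab} E \big) \in \N \cup \{\infty\} . \]
Suppose that $m_0(E)$ is finite, that is, $E$ is killed by some $g \neq 0$ in $\Ab[\xi]$.
For a closed point $x \in U$, the ring $\OO_{X,x}[\xi]$ is factorial, and we form the usual characteristic element
\[ \chi_x(E) = \prod_f f^{\length E_{(f)}} \in \OO_{X,x}[\xi] . \]
Here $f$ runs over the irreducible elements up to units, and $E_{(f)}$ is the localization at $(f)$.
This polynomial is defined up to $\OO_{X,x}^\times$.
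Let $m_x(E) \in \N$ be the valuation of its leading coefficient.
Only divisors $f$ of $g$ contribute, so $m_x(E) = 0$ away from the finitely many zeros of the leading coefficient of $g$.
Both $m_0$ and $m_x$ are additive in short exact sequences.

A \emph{lattice} in a finite $D_k$-module $N$ is a finite $D_k^\circ$-submodule $L$ spanning $N$ over $K$.
We set $m_0(N) = m_0(\Lb)$ and, if this is finite, $m_x(N) = m_x(\Lb)$.

\begin{lemma}\label{additive}
These numbers are independent of the lattice and additive in short exact sequences.
They are unchanged by shrinking the chart or changing its coordinate.
\end{lemma}
\begin{proof}
We use the standard argument of \cite[5.2.6]{Be2}.
Given two lattices, scale them so that $L' \subset L$.
By considering the chain $L' + \varpi^j L$, we may assume $\varpi L \subset L' \subset L$.
Then $\Lb$ and $\overline{L'}$ are both extensions of the modules $L/L' \simeq \varpi L/\varpi L'$ and $L'/\varpi L$, in opposite orders.
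This proves independence.
For a submodule $N_1 \subset N$, the sequence of lattices $0 \to L \cap N_1 \to L \to L/(L \cap N_1) \to 0$ stays exact modulo $\varpi$, which gives additivity.
On a smaller chart $V$, the module $D_k^\circ(V) \otimes L$ is a lattice by flatness, and its reduction is $\OO_X(V) \otimes_{\Ab} \Lb$.
A change of coordinate multiplies $\xi$ by a unit of $\Ab$.
\end{proof}

As $X$ is irreducible, a coherent $\Dq{k}$-module $\Nn$ thus has a well-defined \emph{generic rank} $m_0(\Nn)$.

\begin{definition}
If $m_0(\Nn) < \infty$, the characteristic cycle of $\Nn$ is the finite sum
\[ \CC(\Nn) = m_0(\Nn) \, [s(X)] + \sum_x m_x(\Nn) \, [T_x^*X] . \]
\end{definition}

\begin{example}
For $P = \sum a_n \partial^n \neq 0$ in $D_k$, let $\sigma_k(P) \in \Ab[\xi]$ be the reduction of the multiple $\varpi^j P$ of norm one.
The map $\sigma_k$ is multiplicative. On $A \setminus \{0\}$ it does not depend on $k$, and we write it $\sigma$.
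The degree $d = \ord_k(P)$ of $\sigma_k(P)$ is the largest index at which $|a_n| p^{kn}$ is maximal, and the leading coefficient is $\sigma(a_d)$.
Since $p^{(l-k)n}$ is non-decreasing in $n$,
\begin{equation}\label{ordmono}
\ord_k(P) \leq \ord_l(P) \quad \text{for } k \leq l \text{ and } 0 \neq P \in D_l .
\end{equation}
For a left ideal $I$, the module $D_k/I$ has the lattice $D_k^\circ/(I \cap D_k^\circ)$.
Its reduction is the quotient of $\Ab[\xi]$ by the ideal consisting of $0$ and the $\sigma_k(P)$ for $0 \neq P \in I$. Hence
\begin{equation}\label{cyclic}
m_0(D_k/I) = \inf \{ \ord_k(P) : 0 \neq P \in I \} .
\end{equation}
For $I = D_k P$ the reduction is $\Ab[\xi]/(\sigma_k(P))$, so that
\begin{equation}\label{principal}
m_0(D_k/D_kP) = d, \qquad m_x(D_k/D_kP) = v_x(\sigma(a_d)), \qquad \text{where } d = \ord_k(P).
\end{equation}
\end{example}

Let $B_k = K\langle \varpi^k \partial \rangle \subset D_k$ be the Tate algebra of operators with constant coefficients.

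\begin{lemma}\label{vertical}
Let $N$ be a finite $D_k$-module with $m_0(N) = 0$. Then its lattices are finite over $B_k^\circ$, and
\[ \rk_{B_k} N = \sum_{x \in U} m_x(N) \deg x . \]
If moreover all the $m_x(N)$ vanish, then $N = 0$.
\end{lemma}
\begin{proof}
Let $L$ be a lattice. A non-zero element of $\Ab$ kills $\Lb$.
So in a finite filtration of $\Lb$ with quotients $\Ab[\xi]/\mathfrak{p}$, $\mathfrak{p}$ prime, each quotient is either some $\kappa(x)[\xi]$ or of finite dimension over $\kappa$.
By additivity, $\kappa(x)[\xi]$ occurs $m_x(N)$ times.
Thus $\Lb$ is finite over $\kappa[\xi]$, of rank $\sum m_x(N) \deg x$, and Lemma \ref{adic}(1) and (3) give the first two claims.
If the rank is zero, $N$ is a finite torsion module over a Tate algebra in one variable.
It then has finite dimension over $K$, and vanishes by the trace argument.
\end{proof}

\begin{lemma}\label{horizontal}
Let $\Nn$ be a coherent $\Dq{k}$-module with $m_0(\Nn) < \infty$ and $m_x(\Nn) = 0$ for all closed points $x$ of a chart $U$.
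Then the lattices of $N$ are finite over $A^\circ$, the $A$-module $N$ is projective of rank $m_0(\Nn)$, and $\Nn|_U$ is locally free of this rank over $\OO_{\X,\Q}$.
\end{lemma}
\begin{proof}
Let $L$ be a lattice and $x \in U$ a closed point.
Every prime of $\OO_{X,x}[\xi]$ in the support of $\Lb$ contains a monic polynomial.
For a prime of height one, this holds because it is generated by a factor of $\chi_x(\Lb)$, whose leading coefficient is a unit.
A prime of height two is the preimage of a maximal ideal of $\kappa(x)[\xi]$, so it holds there too.
A product of such polynomials kills $\Lb$ at $x$, hence near $x$.
Thus $\Lb$ is finite over $\Ab$.
By Lemma \ref{adic}(1) and (3), $L$ is finite over $A^\circ$, of rank $m_0(\Nn)$.

The $A$-torsion submodule of $N$ has finite dimension over $K$.
It is stable under $\partial$, because $ae = 0$ implies $a^2 \partial e = 0$.
By the trace argument it is zero, so $N$ is projective.

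Finally, \eqref{pbw} and Lemma \ref{adic}(2) give $\Nn(V) = \OO_{\X,\Q}(V) \otimes_A N$ for every chart $V \subset U$.
The bidual of $L$ over $A^\circ$ spans $N$, and is projective since $A^\circ$ is regular of dimension two.
Hence $\Nn|_U$ is locally free.
\end{proof}

\subsection{Change of congruence level}\label{sec3.2}

\begin{proof}[Proof of Proposition \ref{key}]
We work on a chart. For a finite $D_l$-module $N$ with $m_0(N) < \infty$, write $N' = D_k \otimes_{D_l} N$.
This functor is exact, and $N$ has a finite filtration with cyclic quotients.

\begin{enumerate}
\item
\emph{The inequality.}
By additivity we may take $N = D_l/I$, so that $N' = D_k/D_kI$.
By \eqref{cyclic} there is $P \in I$ with $\ord_l(P) = m_0(N)$. Then \eqref{cyclic} and \eqref{ordmono} give
\begin{equation}\label{chain}
m_0(N') \leq \ord_k(P) \leq \ord_l(P) = m_0(N).
\end{equation}
The \emph{defect} $m_0(N) - m_0(N')$ is therefore additive and non-negative.
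If it vanishes for $N$, it vanishes for every subquotient of $N$.

\item
\emph{The case $m_0(N) = 0$.}
By the first step, $m_0(N') = 0$.
By \eqref{pbw}, multiplication $B_j^\circ \otimes_\V A^\circ \to D_j^\circ$ is bijective modulo every power of $\varpi$, for $j = k, l$.
So the same is true of $B_k^\circ \otimes_{B_l^\circ} D_l^\circ \to D_k^\circ$.
A lattice of $N$ is finite over $B_l^\circ$ by Lemma \ref{vertical}, and Lemma \ref{adic}(2) gives
\[ N' \simeq B_k \otimes_{B_l} N . \]
As $B_l \subset B_k$ is an inclusion of commutative domains, $\rk_{B_k} N' = \rk_{B_l} N$.
Given $x$, we may shrink the chart so that $m_y(N) = m_y(N') = 0$ for all its closed points $y \neq x$.
The formula of Lemma \ref{vertical} then gives $m_x(N') = m_x(N)$.

\item
\emph{The general case of defect zero.}
By the first step we may again take $N = D_l/I$, with $P$ as above. Consider the exact sequence
\[ 0 \to I/D_lP \to D_l/D_lP \to N \to 0 . \]
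Equality holds throughout \eqref{chain}, so $\ord_k(P) = \ord_l(P)$.
By \eqref{principal}, the middle term has the same multiplicities at levels $l$ and $k$.
The left term has generic rank $\ord_l(P) - m_0(N) = 0$, so by the second step it too has the same multiplicities at both levels.
Subtracting gives $m_x(N') = m_x(N)$. \qedhere
\end{enumerate}
\end{proof}

For a coadmissible module $\M$, the sequence $m_0(\M_k)$ is therefore non-decreasing in $\N \cup \{\infty\}$.
Let $m_0(\M)$ be its limit.

\begin{definition}\label{defcc}
If $m_0(\M) < \infty$, we define $\CC(\M)$ and $m_x(\M)$ as the common values of $\CC(\M_k)$ and $m_x(\M_k)$ over all $k$ such that $m_0(\M_k) = m_0(\M)$.
\end{definition}

\section{Characteristic variety of coadmissible $\Di$-modules}\label{sec4}

We recall the definition of $\Car(\M)$ from \cite[\S\S 3.3, 5]{H2}.
We then show that it is the support of $\CC(\M)$ when $m_0(\M)$ is finite, and all of $T^*\X$ otherwise.

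\subsection{The microlocalizations $\F_{k,r}$}

Let $1 \leq r \leq k$ and fix a chart.
The norms $|\cdot|_r, \dots, |\cdot|_k$ on $D_k$ are multiplicative.
They satisfy $|PQ - QP|_i \leq p^{-1} |PQ|_i$, because $\Ab[\xi]$ is commutative.
For such norms, Schneider's appendix to \cite{Za} constructs the microlocalization $F_{k,r} = \F_{k,r}(U)$ of $D_k$ at the powers of $\partial$.
It is a Banach $K$-algebra containing $D_k$, with a submultiplicative ultrametric norm.
In it $\partial$ is invertible, the elements $\partial^{-n} P$ with $n \in \N$ and $P \in D_k$ are dense, and
\begin{equation}\label{norm}
\| \partial^{-n} P \|_{k,r} = \max_{r \leq i \leq k} \, p^{-in} |P|_i .
\end{equation}
This is all that the proofs of Theorems \ref{bernstein} and \ref{main} use about $F_{k,r}$.

Let $\M$ be coadmissible.
Write $S_k$ for the support of $\M_k$, and $S_{k,r} \subset S_k$ for that of $\F_{k,r} \otimes \M_k$.
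As $M_k$ is finite over $D_k$, a point lies outside $S_{k,r}$ exactly when $F_{k,r} \otimes_{D_k} M_k = 0$ on some chart containing it.
Hallopeau forms a sheaf on $T^*\X$ whose stalks are those of $\M_k$ on the zero section and those of $\F_{k,r} \otimes \M_k$ off it.
Its support is $s(S_k) \cup \pi^{-1}(S_{k,r})$, and his definition reads as follows.

\begin{definition}
$\displaystyle \Car(\M) = \bigcap_{r \geq 1} \ \overline{ \bigcup_{k \geq r} \big( s(S_k) \cup \pi^{-1}(S_{k,r}) \big) }$, where the bar denotes closure.
\end{definition}

The sets $S_k$ increase with $k$, the map $s$ is a closed immersion, and $\pi$ is open. Hence
\begin{equation}\label{car}
\Car(\M) = s(S) \cup \pi^{-1}(S_\infty), \qquad
S = \overline{\bigcup_{k} S_k}, \qquad
S_\infty = \bigcap_{r \geq 1} \, \overline{\bigcup_{k \geq r} S_{k,r}} .
\end{equation}

\subsection{Characteristic variety}

\begin{prop}\label{local}
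For a coadmissible module $\M$ and a closed point $x$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x \notin S_\infty$;
\item[(b)] $m_0(\M) < \infty$ and $m_x(\M) = 0$;
\item[(c)] $\M$ is an integrable connection near $x$.
\end{enumerate}
The connection then has rank $m_0(\M)$.
\end{prop}
\begin{proof}
The norm of a matrix will be the largest norm of its entries.

(a) $\Rightarrow$ (b).
Choose $r$ such that $x \notin S_{k,r}$ for all $k \geq r$.
Fix $k \geq r$ and a chart containing $x$ on which $F_{k,r} \otimes M_k = 0$.
Write $M_k = D_k^q/J$, with $J$ a submodule of row vectors.
Each basis vector of $F_{k,r}^q$ is a finite linear combination of elements of $J$ with coefficients in $F_{k,r}$.
Approximate these coefficients by elements $\partial^{-n} Q$, with one and the same $n$.
This gives a $q \times q$ matrix $T$ with rows in $J$ such that $\| \partial^{-n} T - 1_q \|_{k,r} < 1$.
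By \eqref{norm},
\[ | T - \partial^n 1_q |_i < p^{in} \qquad (r \leq i \leq k). \]
So for each such $i$, the matrix $\varpi^{in} T$ has entries in $D_i^\circ$ and reduces to $\xi^n 1_q$.
As this reduction is injective, the cokernel of $\varpi^{in} T$ on $(D_i^\circ)^q$ has no $\varpi$-torsion.
It is thus a lattice in $C_i = D_i^q/D_i^q T$, with reduction $(\Ab[\xi]/(\xi^n))^q$.
Therefore
\[ m_0(C_r) = m_0(C_k) = nq, \qquad m_x(C_k) = 0 . \]
Now $M_k$ is a quotient of $C_k$, whose defect between the levels $k$ and $r$ is zero.
It follows that $m_0(\M_k) = m_0(\M_r) < \infty$ and $m_x(\M_k) = 0$.
Since $k \geq r$ was arbitrary, (b) holds.

(b) $\Rightarrow$ (c).
Take a chart $U \ni x$ on which all the $m_y(\M)$ vanish, and levels $l \geq k$ with $m_0(\M_k) = m_0(\M)$.
By Proposition \ref{key}, Lemma \ref{horizontal} applies on $U$ to both $\M_k$ and $\M_l$.
Let $L$ be a lattice in $M_k$.
The image of $M_l \to M_k$ is dense, so it contains finitely many elements of $L$ that generate $\Lb$ over $\Ab$.
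By Lemma \ref{adic}(1), the map $M_l \to M_k$ is surjective.
Both modules are projective over $A$ of rank $m_0(\M)$, so it is bijective.
The same holds on every smaller chart.
Hence $\M|_U = \M_k|_U$, which is locally free of rank $m_0(\M)$.

(c) $\Rightarrow$ (a).
Take a chart $U \ni x$ on which $M$ has an $A$-basis, written as a column $e$.
Then $\partial e = Ge$ for a matrix $G$ over $A$. Choose $r \geq 1$ with $p^r > |G|$.
For all $k \geq r$, \eqref{norm} gives $\| \partial^{-1} G \|_{k,r} < 1$, so $\partial - G = \partial (1 - \partial^{-1} G)$ is invertible over $F_{k,r}$.
The image of $e$ generates $F_{k,r} \otimes M_k$ and satisfies $(\partial - G) e = 0$, so this module is zero.
Thus $U$ is disjoint from $S_{k,r}$ for all $k \geq r$, and $x \notin S_\infty$.
\end{proof}

\subsubsection*{Bernstein's inequality}

\begin{cor}\label{support}
If $m_0(\M) = \infty$, then $\Car(\M) = T^*\X$.
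Otherwise $\Car(\M)$ is the support of $\CC(\M)$, and $\CC(\M) = 0$ only if $\M = 0$.
In particular, Theorem \ref{bernstein} holds.
\end{cor}
\begin{proof}
We use \eqref{car}. The closed set $S_\infty$ is determined by its closed points.
By Proposition \ref{local}, it is $X$ if $m_0(\M) = \infty$, which gives the first claim.
Otherwise it is the finite set $\{ x : m_x(\M) > 0 \}$.
If $0 < m_0(\M) < \infty$, then for large $k$ the module $\M_k$ vanishes on no chart, so $S = X$.
If $m_0(\M) = 0$, then all the $\M_k$ vanish outside $S_\infty$ by Lemma \ref{vertical}, so $S \subset S_\infty$.
In both cases $\Car(\M)$ is the support of $\CC(\M)$.
If $\CC(\M) = 0$, then $S$ is empty and $\M = 0$.
\end{proof}

\section{Sub-holonomic $\Di$-modules}\label{sec5}

Part \ref{sec5.1} completes the proof of the main theorem.
Part \ref{sec5.2} contains two complements on the rings $F_{k,r}$.

\subsection{Characteristic cycles and finite length}\label{sec5.1}

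On a curve, a coadmissible module $\M$ is \emph{weakly holonomic} when $\varprojlim_k \mathcal{H}om_{\Dq{k}}(\M_k, \Dq{k}) = 0$; see \cite{ABW} and \cite[\S 2.3]{H2}.

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{support}, $\M$ is sub-holonomic if and only if $m_0(\M) < \infty$.

(1) If $m_0(\M) < \infty$, Proposition \ref{local} shows that $\M$ is an integrable connection of rank $m_0(\M)$ outside the finite set $S_\infty$.
Conversely, if $\M$ is an integrable connection on a dense open subset, the same proposition at a closed point of this subset gives $m_0(\M) < \infty$.

(2) Take the cycle of Definition \ref{defcc}. Its support is $\Car(\M)$ by Corollary \ref{support}.
Since the functors $\M \mapsto \M_k$ are exact, Lemma \ref{additive} shows that $m_0$ is additive on coadmissible modules, and that $\CC$ is additive on sub-holonomic ones.

(3) By additivity, the condition $m_0(\M) < \infty$ defines a Serre subcategory.
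In a strictly increasing chain of coadmissible submodules of $\M$, each successive quotient has a non-zero effective cycle by Corollary \ref{support}.
So the chain has length at most $m_0(\M) + \sum_x m_x(\M)$.
Finally, suppose that on some chart a $D_k$-linear map $M_k \to D_k$ is non-zero on an element $e$.
As $D_k$ is a domain, $D_k e \simeq D_k$. Then $m_0(M_k) \geq m_0(D_k) = \infty$, a contradiction.
Hence $\M$ is weakly holonomic.
\end{proof}

\begin{example}\label{exP}
Let $\X = U$ be a chart, $0 \neq P = \sum a_n \partial^n \in D_\infty$ and $\M = \Di/\Di P$.
If $a_n \neq 0$, then $\ord_k(P) \geq n$ for large $k$.
By \eqref{principal}, $\M$ is therefore sub-holonomic exactly when $P$ has finite order $d$. In that case
\[ \CC(\M) = d \, [s(X)] + \sum_x v_x(\sigma(a_d)) \, [T_x^*X] . \]
\end{example}

\subsection{Complements on the microlocalizations}\label{sec5.2}

By \eqref{pbw} and \eqref{norm}, the finite sums $\sum_{n \in \Z} \partial^n a_n$ are dense in $F_{k,r}$ and have norm $\max_n |a_n| \max(p^{rn}, p^{kn})$.
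So $F_{k,r}$ consists of the series of this form whose terms tend to zero.
For $r \leq r' \leq k' \leq k$, the resulting inclusion $F_{k,r} \subset F_{k',r'}$ is a ring homomorphism, by the universal property \cite[Proposition A.18]{Za}.
Let $B_{k,r} \subset F_{k,r}$ be the commutative domain of series with constant coefficients. Then
\begin{equation}\label{pbw2}
B_{k,r}^\circ \otimes_\V A^\circ \to F_{k,r}^\circ \quad \text{is bijective modulo every power of } \varpi .
\end{equation}
The reduction of $F_{k,r}^\circ$ is generated over $\Ab$ by $u = \varpi^k \partial$ and $w = (\varpi^r \partial)^{-1}$.
It is commutative, since $[u,a] = \varpi^k \partial(a)$ and $[w,a] = -\varpi^r w \partial(a) w$.
Hence it is noetherian, and so is the complete ring $F_{k,r}^\circ$, on both sides. The same holds for $B_{k,r}^\circ$.

In \cite[\S 6.2]{H2}, the vertical multiplicity at $x$ is the rank of $F_{k,r} \otimes M_k$ over $B_{k,r}$, for $k \geq r$ large.
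We check that this rank is $m_x(\M) \deg x$.
So the two cycles agree up to weighting each point by its degree, and our bound on the length implies the one in \cite{H2}.

\begin{prop}
Let $\M$ be sub-holonomic, let $U$ be a chart with $U \cap S_\infty = \{x\}$, and let $k \geq r \geq 2$ with $m_0(\M_{r-1}) = m_0(\M)$.
Then $F_{k,r} \otimes M_k$ is finite over $B_{k,r}$, of rank $m_x(\M) \deg x$.
\end{prop}
\begin{proof}
Choose finitely many generators of $M_k$.
Each spans a submodule of defect zero between the levels $k$ and $r-1$.
By \eqref{chain}, it is killed by some $P = \sum a_n \partial^n$ with $\ord_{r-1}(P) = \ord_k(P) = d$, and we may take $|a_d| = 1$.
Then $|P - \partial^d a_d|_i < p^{id}$ for $r \leq i \leq k$, that is, $\partial^{-d} P \equiv a_d$ modulo $\varpi F_{k,r}^\circ$.
By \eqref{pbw2} and Lemma \ref{adic}(1), the $F_{k,r}^\circ$-submodule of $F_{k,r} \otimes M_k$ spanned by the generators is finite over $B_{k,r}^\circ$.
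Lemma \ref{adic}(2) now gives
\[ B_{r,r} \otimes_{B_{k,r}} (F_{k,r} \otimes M_k) \simeq F_{r,r} \otimes M_r , \]
and it remains to find the rank of the right side.

Let $L$ be the lattice of $M_r$ spanned by the generators.
The reduction of $F_{r,r}^\circ$ is $\Ab[\xi^{\pm 1}]$, so
\[ \Tor_1^{D_r^\circ}(F_{r,r}^\circ, \Lb) = \Tor_1^{\Ab[\xi]}(\Ab[\xi^{\pm 1}], \Lb) = 0 . \]
Hence $F_{r,r}^\circ \otimes L$ has no $\varpi$-torsion. Its reduction is $\Lb[\xi^{-1}]$.
The product of the monomials $\sigma(a_d) \xi^d$ kills $\Lb$.
So $\Lb$ has a finite filtration in which $\kappa(x)[\xi]$ occurs $m_x(\M)$ times, and every other quotient is $\Ab[\xi]/(\xi)$ or of finite dimension over $\kappa$.
Thus $\Lb[\xi^{-1}]$ is finite over $\kappa[\xi^{\pm 1}]$, of rank $m_x(\M) \deg x$. We conclude by Lemma \ref{adic}(1) and (3).
\end{proof}

The last statement is \cite[Theorem 1.1]{H2}.
Its flatness argument is Berthelot's, as used in \cite[Proposition 2.2.16]{HSS} and in \cite{H2}.

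\begin{prop}
Each $F_{\infty,r} = \bigcap_{k \geq r} F_{k,r}$ is a Fr\'echet--Stein algebra.
An operator $P \in D_\infty$ is invertible in $F_\infty = \bigcup_r F_{\infty,r}$ if and only if it has finite order and its leading coefficient is a unit of $A$.
\end{prop}
\begin{proof}
The Banach algebras $F_{k,r}$ are noetherian and contain $F_{\infty,r}$ as a dense subalgebra.
It remains to see that $F_{k,r}$ is flat over $F_{k+1,r}$.
With $u = \varpi^k \partial$, the series expansions show that the ring $H = F_{k+1,r} \cap F_{k,r}^\circ$ equals $\sum_{n \geq 0} u^n F_{k+1,r}^\circ$, and that $[u, \cdot\,]$ preserves $F_{k+1,r}^\circ$.
So $H$ is a quotient of an Ore extension of a noetherian ring, and is noetherian.
Its $\varpi$-adic completion $F_{k,r}^\circ$ is then flat over it on both sides \cite[3.2.3]{Be1}.
Inverting $\varpi$ gives the claim.

If $P$ is invertible in $F_\infty$, then $S_\infty$ is empty for the module $\Di/\Di P$ on $U$.
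By Proposition \ref{local} and Example \ref{exP}, $P$ has finite order $d$ and $\sigma(a_d)$ has no zero, so $a_d \in A^\times$.
Conversely, if $P$ has order $d$ and $a_d \in A^\times$, then \eqref{norm} gives $\| \partial^{-d} a_d^{-1} P - 1 \|_{k,r} < 1$ for $r$ large and all $k \geq r$.
So $P$ is invertible in $F_{\infty,r}$.
\end{proof}

\end{document}
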